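\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
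\DeclareMathOperator{\coker}{coker}

\title[A homotopy proof of the gluing formula]{A homotopy proof of the gluing formula for Harder--Narasimhan strata of \texorpdfstring{$\Bun_G$}{BunG}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miles expressed the gluing functors between Harder--Narasimhan strata of $\Bun_G$ as the smooth cohomology of strata in the Fargues--Scholze charts. His proof quotes the theorem that these charts are strictly local, which Fargues and Scholze deduce from a vanishing theorem for partially compactly supported cohomology. We give a proof that quotes neither result. Inverse Frobenius contracts the chart, and one Mayer--Vietoris sequence on the product of the chart with a disc then kills every class that vanishes at the split point. For $G=\GL_2$ we also recover, by Kummer theory, the first gluing functors on characters and on unramified principal series.
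\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Let $G$ be a connected reductive group over a nonarchimedean local field $E$. In the work of Fargues and Scholze \cite{FS}, the smooth representations of the groups $G_b(E)$, for $b\in B(G)$, occur as sheaves on the strata $i_b\colon\Bun_G^b\to\Bun_G$ of a single stack. The functors $i_{b_2}^*Ri_{b_1,*}$ record how these categories are attached to one another. The main theorem of Miles \cite[Theorem~1.2]{Mil} computes them as the cohomology of an explicit tower.

This article gives a more elementary proof of that theorem. As an application, we shorten the computations for $\GL_2$ that accompany it.

\subsection{The main result for general reductive groups}
Fix $b\in B(G)$ and put $J=G_b(E)$. The chart of Fargues and Scholze at $b$ is a stack of filtered bundles, with maps
\[
[*/J]\xleftarrow{\ \gr\ }\mc M_b\xrightarrow{\ f\ }\Bun_G .
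\]
Let $\tM_b\to\mc M_b$ be the $J$-torsor classified by $\gr$. For a map $Z\to\Bun_G$, let $\mc M_Z$ and $\tM_Z$ be the base changes of $\mc M_b$ and $\tM_b$ to $Z$. Write $f_Z\colon\mc M_Z\to Z$ and $\gr_Z\colon\mc M_Z\to[*/J]$ for the induced maps. The coefficient ring $\Lambda$ is any ring killed by an integer prime to the residue characteristic $p$.

\begin{theorem}\label{main}
Let $g\colon Z\to\Bun_G$ be a map of small $v$-stacks. For $A\in D_\et(Z,\Lambda)$ there are natural isomorphisms in $D(\Lambda)$
\[
i_b^*Rg_*A\;\cong\;R\Gamma(\tM_b,Rg_*A)\;\cong\;\varinjlim_K R\Gamma(\tM_Z/K,A),
\]
where $K$ runs over the open pro-$p$ subgroups of $J$. They respect the actions of $J$, and their composite underlies a natural isomorphism $i_b^*Rg_*A\cong R\gr_{Z,*}f_Z^*A$ in the derived category of smooth $J$-representations.
\end{theorem}

The case $b=b_2$, $g=i_{b_1}$ is \cite[Theorem~1.2]{Mil}. In that case we write $\mc M_{b_2}^{b_1}$ for $\mc M_Z$.

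\subsubsection{The earlier proof}
Smooth base change moves $Rg_*$ from $\Bun_G$ to any smooth chart. What is special to $\tM_b$ is that its \emph{global} cohomology equals the \emph{stalk} at its split point $o$. Miles quotes this from \cite[Proposition~V.4.2, Corollary~V.4.4]{FS}. A related statement in the language of constant term functors is \cite[Corollary~2.2.5]{HHS}.

The proof in \cite{FS} has three stages. The punctured chart $\tM_b\setminus\{o\}$ is first shown to be a spatial diamond, by an analysis of quotients of spectral spaces by contracting automorphisms \cite[Lemma~II.2.17, Proposition~V.3.6]{FS}. Its product with $\Spd k(\!(t)\!)$ then has two ends, and one sets up cohomology with compact support towards one of them \cite[\S IV.5]{FS}. Finally, a vanishing theorem for this cohomology is proved \cite[Theorem~IV.5.3]{FS}. That formalism is retained in the motivic theory \cite[\S2]{SchMot}. For henselian properties of another class of $v$-sheaves, see \cite[\S6]{Gle}.

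\subsubsection{The homotopy argument}
We use none of these three stages. Let $\D$ be the open unit disc and $\D^*$ the punctured disc. Our one new observation is the following (Lemma~\ref{open}): a neighbourhood $W$ of $o\times\D^*$ in $\tM_b\times\D^*$ \emph{remains open in $\tM_b\times\D$ when the whole fibre $\tM_b\times\{0\}$ is added to it}. A class $c$ on $\tM_b$ that vanishes at $o$ vanishes on such a $W$. We may therefore glue $c$ on $\tM_b\times\D^*$ to the zero class on the enlarged neighbourhood. The result is a homotopy from $c$ to $0$.

Several ingredients are borrowed. The relation between Frobenius and the Newton cocharacter, the auxiliary factor $\D^*$, and averaging over $K$ all come from \cite[V.3.6, V.4.2, V.4.4]{FS}; we include the arguments. The concluding use of smooth base change follows \cite{Mil}. The algebraic model for statements of this kind is the contraction principle, for which see \cite[Proposition~3.2.2]{DG}.

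Like \cite{Mil}, we take the construction of the charts from \cite{FS}. This includes the smoothness of $f$, which rests on the Jacobian criterion and which we do not reprove. It is used once, to commute $Rg_*$ with $f^*$.

\subsection{Results and methods for \texorpdfstring{$\GL_2$}{GL2}}
Let $b_1$ be basic with immediate specialization $b_2$, and put $\Phi=i_{b_2}^*Ri_{b_1,*}$. Up to twisting by a line bundle, the two bundles are either $\mc O(1/2)$ and $\mc O\oplus\mc O(1)$ (\emph{half-integral slope}), or $\mc O^2$ and $\mc O(-1)\oplus\mc O(1)$ (\emph{integral slope}). Write elements of $J=E^\times\times E^\times$ as $(e_1,e_2)$, with $e_1$ acting on the summand of smaller slope. Put $\delta(e_1,e_2)=|e_2/e_1|$. Let $D$ be the quaternion division algebra over $E$.

\begin{theorem}\label{gl2}
Suppose that $q^2-1\in\Lambda^\times$, where $q$ is the size of the residue field of $E$.
\begin{enumerate}
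\item In half-integral slope, let $\sigma$ be a smooth representation of $D^\times$. The cohomology of $\Phi(\sigma)$ is $\sigma^{\SL_1(D)}$ in degree $0$, is $\sigma^{\SL_1(D)}\otimes\delta$ in degree $1$, and is zero otherwise. Here $(e_1,e_2)$ acts on $\sigma^{\SL_1(D)}$ as an element of reduced norm $e_1e_2$.
\item In integral slope, let $\chi$ be a smooth character of $E^\times$ and put $\chi_J(e_1,e_2)=\chi(e_1e_2)$. Then $\Phi(\chi\circ\det)\cong\chi_J\oplus\chi_J\delta[-3]$.
\item In integral slope, let $\chi_1,\chi_2$ be smooth characters of $E^\times$ with unramified quotient $\eta=\chi_1/\chi_2$, and let $\sigma=\Ind_B^{\GL_2(E)}(\chi_1\otimes\chi_2)$. If $q^i\eta(\pi)-1\in\Lambda^\times$ for $i=0,1,2$, then $\Phi(\sigma)=0$. If $\eta=|\cdot|^i$ with $i\in\{0,1,2\}$, then the cohomology of $\Phi(\sigma)$ is the character $\chi_1(e_1e_2)|e_1|^{-i}$ in degrees $i$ and $i+1$, and is zero otherwise.
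\end{enumerate}
\end{theorem}

These are the values found in \cite[Theorems~1.5 and~1.7, Corollary~1.9]{Mil}. For the last of them, take $\chi_1=|\cdot|^{m+i/2}$ and $\chi_2=|\cdot|^{m-i/2}$, which gives $|e_1e_2|^m\delta^{i/2}$. The two cases in (3) are exhaustive when $\Lambda$ is a field.

The computations in \cite{Mil} pass through a partial compactification, the Bruhat--Tits tree, the geometric lemma and an intertwining integral. For (3) we instead apply Theorem~\ref{main} to $Z=[*/B]$, and the space that appears is $\mathbb G_m$ over a Lubin--Tate field. We do not revisit the computations of \cite{Mil} for cuspidal representations or for compact generators.

\subsection{Outline of the sections}
\S2 lists the results quoted in the proof of Theorem~\ref{main}, and \S3 contains that proof. \S4 proves Theorem~\ref{gl2} and is not needed for Theorem~\ref{main}.

\subsection{Notation and conventions}
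\begin{itemize}
\item $E$ has uniformizer $\pi$ and residue field $\F_q$, with $v(\pi)=1$ and $|\pi|=q^{-1}$.
\item $k\supset\F_q$ is an algebraically closed discrete field, and $*=\Spd k$. We fix $n$ prime to $p$ with $n\Lambda=0$, and write $D_\et(-)=D_\et(-,\Lambda)$.
\item $\D=\Spd k[\![t]\!]$ and $\D^*=\Spd k(\!(t)\!)$. Over a perfectoid base they become the open unit disc and the punctured open unit disc.
\item $X_S=\mc Y_S/\varphi^{\Z}$ is the Fargues--Fontaine curve of a perfectoid space $S$. The $v$-sheaves given by $H^0$ and $H^1$ of a vector bundle $\mc E$ are $\BC(\mc E)$ and $\BC(\mc E[1])$.
\item Locally profinite sets are identified with their $v$-sheaves. For a locally pro-$p$ group $\Gamma$, we identify $D_\et([*/\Gamma])$ with the derived category $D(\Gamma)$ of smooth representations \cite[Theorem~V.1.1]{FS}.
\item Pullbacks of coefficients are omitted from the notation. A group element $\gamma$ acts on cohomology by $(\gamma^{-1})^*$.
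\item $B\subset\GL_2(E)$ is the upper triangular subgroup, $N$ is its unipotent radical, and $\Ind$ is smooth unnormalized induction.
\end{itemize}

\section{\'Etale sheaves and bundles on the curve}

\subsection{\'Etale sheaves}
Besides excision and Mayer--Vietoris, we use four standard facts.

\begin{enumerate}
\item[(S1)] \emph{Smooth base change} \cite[Proposition~23.16]{Sch}. Pushforward along any map of small $v$-stacks commutes with pullback along a map that is separated, representable in locally spatial diamonds and cohomologically smooth.
\item[(S2)] \emph{Continuity} \cite[Proposition~14.9]{Sch}. Let $(W_\alpha)$ be a cofiltered system of spatial diamonds, and let $F$ be a bounded below \'etale complex on one of them. Then $H^i(\varprojlim W_\alpha,F)=\varinjlim H^i(W_\alpha,F)$.
\item[(S3)] \emph{Acyclicity of the disc} \cite[Proposition~V.2.1]{FS}, applied to $\D=\BC(\mc O(1))$. For a small $v$-stack $Y$ over $*$ and $F\in D_\et(Y)$, pullback gives $R\Gamma(Y,F)\cong R\Gamma(Y\times\D,F)$. The inverse is therefore restriction to $Y\times\{0\}$.
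\item[(S4)] \emph{Left completeness} \cite[Proposition~14.15]{Sch}. Every $F\in D_\et(Y)$ is the derived limit of its truncations $\tau_{\geq-m}F$.
\end{enumerate}

\subsection{The charts \texorpdfstring{$\mc M_b$}{Mb}}\label{charts}
The stack $\mc M_b$ classifies $G$-bundles on $X_S$ with an increasing $\mathbb Q$-filtration whose associated graded is $v$-locally isomorphic to $\mc E_b$, graded by slope \cite[\S V.3]{FS}. The map $f$ forgets the filtration, and $\gr$ takes the associated graded. Both maps are separated, representable in locally spatial diamonds and cohomologically smooth, and $\gr$ has dimension $\langle2\rho,\nu_b\rangle$ \cite[Proposition~V.3.5, Theorem~V.3.7]{FS}.

A point of $\tM_b$ includes an isomorphism of the associated graded with $\mc E_b$. Equivalently, it is a torsor on $X_S$ under the sheaf $\mc U$ of automorphisms $u$ of $\mc E_b$ such that $u-1$ strictly lowers slopes in every representation \cite[proof of Proposition~V.3.5]{FS}.

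Split filtrations define a section $s$ of $\gr$. Its base change $o\colon*\to\tM_b$ is the trivial torsor. As sections of separated maps, $s$ and $o$ are closed immersions. Under the equivalence $D_\et(\Bun_G^b)\cong D(J)$ of \cite[Proposition~V.2.2]{FS}, we have
\begin{equation}\label{stalk}
i_b^*=s^*f^*.
\end{equation}

\section{Gluing along strata of \texorpdfstring{$\Bun_G$}{BunG}}

Throughout this section, $Y=\tM_b$.

\subsection{Contraction by Frobenius}
For a $v$-sheaf over a finite field $\F_r$, let $\Fr$ denote precomposition of $S$-valued points with the $r$-power Frobenius of $S$. It commutes with all maps of $v$-sheaves over $\F_r$. In particular it preserves every subsheaf.

\begin{lemma}[cf.\ {\cite[proof of Proposition~V.3.6]{FS}}]\label{frob}
The pair $(Y,o)$ has a model $(Y_0,o)$ over a finite field $\F_r$, with $Y_0\to\Spd\F_r$ separated and representable in locally spatial diamonds. The multiplicative monoid $\mc O_E$ acts on $Y_0$ in such a way that
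\[
0\cdot y=o\qquad\text{and}\qquad \Fr(\pi\cdot y)=y .
\]
\end{lemma}

\begin{proof}
Choose a decent representative of $b$ (see \cite[\S4.3]{Kot} and \cite[1.8--1.9]{RZ}). Thus for some $m\geq1$, the multiple $\lambda=m\nu_b$ of the slope homomorphism is a cocharacter, $b$ and $\lambda$ are defined over the unramified extension $E_m/E$ of degree $m$, and
\[
b\,\varphi(b)\cdots\varphi^{m-1}(b)=\lambda(\pi).
\]
Put $r=q^m$. The graded bundle $\mc E_b$ is now defined on $X_S$ for every $S$ over $\F_r$, so the moduli problem for $Y$ defines $Y_0$. Separatedness and representability descend from $\overline{\F}_q$ by \cite[Propositions~10.11 and~13.4]{Sch}.

Let $U\subset G_{E_m}$ be the unipotent subgroup given by the positive weights of $\lambda$. Passing from isocrystals to bundles reverses slopes. Hence the local sections of $\mc U$ on $X_S$ are the points $u$ of $U$, over the preimage in $\mc Y_S$, such that
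\begin{equation}\label{descent}
u=b\,\varphi(u)\,b^{-1}.
\end{equation}
Since the weights are positive, $a\cdot u=\lambda(a)u\lambda(a)^{-1}$ extends to an action of the monoid $\mathbb A^1$ by group endomorphisms of $U$, with $0\cdot u=1$. For $a\in\mc O_E(S)$ this preserves \eqref{descent}, because $\varphi(a)=a$ and $b\varphi(\lambda)b^{-1}=\lambda$. So $\mc O_E$ acts on $\mc U$-torsors, sending a \v Cech cocycle $(u_{ij})$ to $(a\cdot u_{ij})$. Clearly $0\cdot y=o$.

The $r$-power Frobenius of $S$ induces $\varphi^m$ on $\mc Y_S$ and the identity on $X_S$. Thus $\Fr$ sends $(u_{ij})$ to $(\varphi^m(u_{ij}))$. Iterating \eqref{descent} $m$ times gives $u=\pi\cdot\varphi^m(u)$. Therefore $y=\pi\cdot\Fr(y)=\Fr(\pi\cdot y)$.
\end{proof}

Put $\D_0=\Spd\F_r[\![t]\!]$ and $\D_0^*=\Spd\F_r(\!(t)\!)$. Products with these are taken over $\F_r$.

\begin{lemma}\label{open}
Let $W\subset Y_0\times\D_0^*$ be an open subsheaf containing $o\times\D_0^*$. Then $|W|\cup|Y_0\times\{0\}|$ is open in $|Y_0\times\D_0|$.
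\end{lemma}

\begin{proof}
Openness may be checked after pullback along each map $y\colon S\to Y_0$ from an affinoid perfectoid space. Let $\varpi$ be a pseudo-uniformizer on $S$. It suffices to show that the preimage $W_S\subset S\times\D_0^*$ contains a punctured disc $\{0<|t|\leq|\varpi|^M\}$. Consider the quasicompact annuli
\[
A_j=\{\,|\varpi|^{r^{j+1}}\leq|t|\leq|\varpi|^{r^j}\,\}\subset S\times\D_0^*,\qquad j\geq0.
\]
The map
\[
\mc O_E\times A_0\to Y_0\times\D_0^*,\qquad (a,t)\mapsto(a\cdot y,t),
\]
sends $\{0\}\times A_0$ into $W$. Its source has underlying space $\mc O_E\times|A_0|$. By the tube lemma, there is $j_0$ such that $(\pi^j\cdot y,t)\in W$ for all $j\geq j_0$ and all $t\in A_0$. Applying $\Fr^j$ and Lemma~\ref{frob}, we obtain $(y,t^{r^j})\in W$. Since $t\mapsto t^{r^j}$ maps $A_0$ onto $A_j$, it follows that
\[
W_S\supset\bigcup_{j\geq j_0}A_j=\{\,0<|t|\leq|\varpi|^{r^{j_0}}\,\}.\qedhere
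\]
\end{proof}

\subsection{Cohomology of the chart}
The next statement is \cite[Proposition~V.4.2]{FS}; only the proof is new.

\begin{proposition}\label{local}
For $F\in D_\et(Y)$, the restriction map $R\Gamma(Y,F)\to o^*F$ is an isomorphism.
\end{proposition}

\begin{proof}
By (S4) we may assume that $F$ is bounded below. The assertion is clear for complexes supported at $o$, so by excision we may assume that $o^*F=0$. We must show that every $c\in H^i(Y,F)$ is zero. Let $c'$ be the pullback of $c$ to $Y\times\D^*$.

The sheaf $\D_0^*$ is the one-point perfectoid space $\Spa\F_r(\!(t^{1/p^\infty})\!)$. So $Y_0\times\D_0^*$ is a quasiseparated locally spatial diamond. The closed subdiamond $o\times\D_0^*$ is a point with no other generalizations, and is therefore the limit of its quasicompact open neighbourhoods $W$. Their base changes $W_k=W\times_{\D_0^*}\D^*$ are spatial and have limit $o\times\D^*$, where $F$ vanishes. By (S2), we can choose $W$ with $c'|_{W_k}=0$.

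By Lemma~\ref{open}, there is an open subsheaf $W^+\subset Y\times\D$ with
\[
Y\times\{0\}\subset W^+,\qquad W^+\cap(Y\times\D^*)=W_k.
\]
The opens $W^+$ and $Y\times\D^*$ cover $Y\times\D$. The Mayer--Vietoris sequence
\[
H^i(Y\times\D,F)\to H^i(W^+,F)\oplus H^i(Y\times\D^*,F)\to H^i(W_k,F)
\]
therefore lifts $(0,c')$ to a class on $Y\times\D$. This class vanishes on $Y\times\{0\}$, so it is zero by (S3). Hence $c'=0$.

Finally, $c\mapsto c'$ is injective. Indeed, put $M=R\Gamma(Y,F)\in D(\Lambda)$. By (S1) for $\D^*\to*$, the map is the pullback $H^i(M)\to H^i(\D^*,M)$, and restriction to a geometric point of $\D^*$ is a left inverse.
\end{proof}

\begin{remark}
Only the properties of $Y$ stated in Lemma~\ref{frob} were used. In particular, we needed neither quasicompactness of the punctured chart nor a bound on its cohomological dimension.
\end{remark}

\subsection{The gluing functors}

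\begin{proof}[Proof of Theorem~\ref{main}]
Let $h\colon\mc N\to[*/J]$ be a map of small $v$-stacks, with associated torsor $\widetilde{\mc N}$, and let $F\in D_\et(\mc N)$. By base change along the \'etale map $[*/K]\to[*/J]$, the $K$-invariants of $Rh_*F$ are $R\Gamma(\widetilde{\mc N}/K,F)$. A smooth representation is the union of its $K$-invariants, so
\begin{equation}\label{tower}
Rh_*F=\varinjlim_K R\Gamma(\widetilde{\mc N}/K,F)
\end{equation}
on underlying complexes, with $J$ acting through its action on the tower.

For $F\in D_\et(\mc M_b)$ we thus have $J$-equivariant restriction maps
\begin{equation}\label{chain}
\varinjlim_K R\Gamma(Y/K,F)\longrightarrow R\Gamma(Y,F)\longrightarrow o^*F,
\end{equation}
whose composite underlies the natural map $R\gr_*F\to s^*F$ in $D(J)$. The second arrow is an isomorphism by Proposition~\ref{local}. We claim that the composite is one too.

This is clear if $F$ is supported on the image of $s$, so by excision we may assume that $s^*F=0$. The torsor $\psi\colon Y\to Y/K$ is the limit of the finite \'etale maps $\psi_{K'}\colon Y/K'\to Y/K$, for $K'\subset K$ open. We have $R\psi_*\psi^*F=\varinjlim\psi_{K',*}\psi_{K'}^*F$, as one checks over strictly totally disconnected spaces, where the torsor is trivial. The degrees $[K:K']$ are powers of $p$, so the traces divided by the degrees define a retraction $R\psi_*\psi^*F\to F$. Hence $R\Gamma(Y/K,F)$ is a retract of $R\Gamma(Y,F)=0$. This proves the claim. So both arrows in \eqref{chain} are isomorphisms, and $R\gr_*\cong s^*$.

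Now take $F=f^*Rg_*A$, and let $g'\colon\mc M_Z\to\mc M_b$ be the projection. By \eqref{stalk}, the claim and (S1), we have natural isomorphisms in $D(J)$
\[
i_b^*Rg_*A=s^*F\cong R\gr_*F\cong R\gr_*Rg'_*f_Z^*A=R\gr_{Z,*}f_Z^*A .
\]
By \eqref{chain}, the left side is equivariantly $R\Gamma(\tM_b,Rg_*A)$. By \eqref{tower}, the right side is equivariantly $\varinjlim_KR\Gamma(\tM_Z/K,A)$.
\end{proof}

\section{Computations for \texorpdfstring{$\Bun_2$}{Bun2} in small codimension}

We keep the notation of Theorem~\ref{gl2} and assume that $q^2-1\in\Lambda^\times$.

\subsection{Geometric preliminaries}
We start from the description of the strata by subbundles in \cite[\S4]{Mil}. Let $H=G_{b_1}(E)$, which is $D^\times$ or $\GL_2(E)$, and read $\det$ as $\Nrd$ in the first case. Let $\mc L$ be the summand of $\mc E_{b_2}$ of smaller slope, and let $V$ be the sheaf of nowhere vanishing maps $\mc L\to\mc E_{b_1}$. Trivializing the bundle and its line subbundle gives
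\[
\mc M_{b_2}^{b_1}=[V/(H\times E^\times)],\qquad(\gamma,e)\cdot w=\gamma we^{-1}.
\]
The quotient line bundle is the determinant divided by the subbundle. So the map to $[*/J]$ is induced by
\begin{equation}\label{theta}
\vartheta\colon H\times E^\times\to J,\qquad(\gamma,e)\mapsto(e,\det(\gamma)/e).
\end{equation}

Fix an isomorphism $\mu_n(k)\cong\Z/n$. Let $L$ be a perfectoid field with tilt $k(\!(t^{1/p^\infty})\!)$. By Kummer theory, $H^*(\Spd L,\Lambda)$ is free with basis $1,\xi$. Here $\xi$ is a generator of $H^1=L^\times\otimes\Lambda$, which is the value group tensored with $\Lambda$. Likewise $H^*(\mathbb G_{m,L}^\diamond,\Lambda)$ is free with basis $1,\xi,\zeta,\xi\zeta$, where $\zeta$ is the Kummer class of the coordinate $z$. Note that $\xi^2=0$.

\begin{lemma}\label{push}
Let a locally pro-$p$ group $\Gamma$ act over $*$ on $Q=\Spd L$ or $Q=\mathbb G_{m,L}^\diamond$, and let $h\colon[Q/\Gamma]\to[*/\Gamma]$ be the projection. Then $R^jh_*h^*\sigma=H^j(Q,\Lambda)\otimes\sigma$ for every smooth representation $\sigma$ of $\Gamma$.
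\end{lemma}

\begin{proof}
Pro-\'etale locally on the target, $h$ is a punctured disc or a $\mathbb G_m$-bundle over one. So $h$ is cohomologically smooth and $P=Rh_!Rh^!\Lambda$ is dualizable. Verdier duality gives $Rh_*h^*\sigma=R\mc Hom(P,\sigma)=P^\vee\otimes\sigma$. Since $P$ commutes with base change, the same formula over $*$ identifies $P^\vee$ with $R\Gamma(Q,\Lambda)$. This complex has free cohomology.
\end{proof}

\subsection{Half-integral slope}

\begin{proof}[Proof of Theorem~\ref{gl2}(1)]
By stability, a nonzero section of $\mc O(1/2)$ vanishes nowhere. Thus
\[
V=\BC(\mc O(1/2))\setminus\{0\}\cong\Spd k(\!(t^{1/p^\infty})\!)
\]
by \cite[Proposition~II.2.5(iv)]{FS}. For $\gamma\in D^\times$, the field automorphism $\gamma^*$ multiplies valuations by some $d(\gamma)\in p^{\Z}$, and so acts on $H^1(V,\Lambda)$ by $d(\gamma)$. A homomorphism $D^\times\to p^{\Z}$ is trivial on $\mc O_D^\times$. Moreover $d(\pi)=q^2$, because $\pi$ acts on $\BC(\mc O(1/2))$ as the $q^2$-Frobenius. Hence $d(\gamma)=|\Nrd\gamma|^{-1}$.

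It follows that $(\gamma,e)$ acts on $H^1(V,\Lambda)$ by $|\Nrd(\gamma)/e^2|=\delta(\vartheta(\gamma,e))$. By Theorem~\ref{main} and Lemma~\ref{push}, $\Phi(\sigma)$ is the pushforward along $\vartheta$ of a complex with cohomology $\sigma$ in degree $0$ and $\sigma\otimes\vartheta^*\delta$ in degree $1$. The map $\vartheta$ is surjective with kernel $\SL_1(D)$, whose pro-order $(q+1)p^\infty$ is invertible in $\Lambda$. So this pushforward is the exact functor of $\SL_1(D)$-invariants.
\end{proof}

\subsection{Characters in integral slope}

\begin{proof}[Proof of Theorem~\ref{gl2}(2)]
By \eqref{theta}, the sheaf $\chi\circ\det$ on $\mc M_{b_2}^{b_1}$ is the pullback of $\chi_J$. So we may assume that $\chi=1$.

We treat both slopes at once. The chart is $\tM_{b_2}=\BC(\mc O(-d)[1])$, with $d=1$ in half-integral slope and $d=2$ in integral slope, and $J$ acts through the scalar $e_1/e_2$. In both cases a destabilizing line subbundle splits the extension, so $\mc M_{b_2}^{b_1}$ is the complement of the section $s$.

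The complex $\omega=R\gr^!\Lambda$ is invertible and sits in degree $-2d$, and $Rs^!\omega=\Lambda$. Hence $Rs^!\Lambda=s^*\omega^{-1}=\kappa_d[-2d]$ for a character $\kappa_d$ of $J$. Applying $R\gr_*\cong s^*$ to the excision triangle gives a triangle
\[
\kappa_d[-2d]\to\Lambda\to\Phi(\Lambda).
\]
Part (1) now shows that $\kappa_1=\delta$.

Over a geometric point $\Spa C$, a nonzero map $\mc O(-2)\to\mc O(-1)$ has as cokernel an untilt $C^\sharp$. This gives an $E$-linear exact sequence
\[
0\to(\mathbb A^1_{C^\sharp})^\diamond\to\BC(\mc O(-2)[1])\to\BC(\mc O(-1)[1])\to0.
\]
So the two dualizing complexes at the origin differ by that of $\mathbb A^1$, on which scalars act trivially. Thus $\kappa_2=\kappa_1=\delta$. (For general $G$ these dualizing complexes are computed in \cite{HI}.) Finally, the triangle for $d=2$ splits, since $\Ext^4_J(\delta,\Lambda)$ is killed by the unit $\delta(\pi,1)-1=q-1$.
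\end{proof}

\subsection{Unramified principal series}
In integral slope, $V$ consists of the pairs $(x,y)$ of sections of $\mc O(1)$ without a common zero.

We recall the Lubin--Tate description of these sections \cite[II.2.2--II.2.5]{FS}. Over $\F_q$ we have $\BC(\mc O(1))\setminus\{0\}=\Spd E_\infty$, where $E_\infty$ is the completed Lubin--Tate extension. The group $\mc O_E^\times$ acts through the Galois group, and $\pi$ acts as Frobenius. A point $y\in(\Spd E_\infty)(S)$ is a section whose divisor is the corresponding untilt $S^\sharp$. Evaluation there gives an exact sequence
\begin{equation}\label{LT}
0\to E\cdot y\to\BC(\mc O(1))_S\to(\mathbb A^1_{S^\sharp})^\diamond\to0.
\end{equation}
Define $L\supset E_\infty$ by $\Spd L=\Spd E_\infty\times_{\F_q}\Spd k$. Its value group is $\frac1{q-1}\Z[1/p]$. We take $\xi$ to be the Kummer class of an element of $E_\infty$ of valuation $1/(q-1)$.

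The quotient in the next lemma is a version of the open Zastava space of degree one; compare \cite{HHS}.

\begin{lemma}\label{torus}
There is an isomorphism $V/N\cong\mathbb G_{m,L}^\diamond$. For $\alpha,\beta\in E^\times$, pullback along $(x,y)\mapsto(\alpha x,\beta y)$ is given on $H^1$ by
\[
\xi\mapsto|\beta|^{-1}\xi,\qquad\zeta\mapsto|\beta|^{-1}\bigl(\zeta+(q-1)\,v(\alpha/\beta)\,\xi\bigr).
\]
\end{lemma}

\begin{proof}
Over a geometric point, every section of $\mc O(1)$ has a zero. So $(x,y)\in V$ if and only if $y$ is fibrewise nonzero and $z=x|_{S^\sharp}$ is invertible. The group $N$ translates $x$ by $E\cdot y$, and the isomorphism follows from \eqref{LT}.

The stated formula is multiplicative in $(\alpha,\beta)$, so we check it on generators. The pair $(\alpha,1)$ acts $L$-linearly by $z\mapsto\alpha z$, and the Kummer class of $\alpha$ is $(q-1)v(\alpha)\xi$. For a unit $u$, the pair $(u,u)$ acts by a Galois automorphism on $L$ and multiplies $z$ by a unit, so it fixes $\xi$ and $\zeta$. The pair $(\pi,\pi)$ acts as the Frobenius of the $\F_q$-model $\mathbb G_{m,E_\infty}^\diamond$. Both $\xi$ and $\zeta$ come from $\mu_n$-torsors on this model, so it multiplies them by $q$.
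\end{proof}

\begin{proof}[Proof of Theorem~\ref{gl2}(3)]
Induction is pushforward along $[*/B]\to[*/\GL_2(E)]$, so we apply Theorem~\ref{main} with $Z=[*/B]$. Put $\Gamma=(B/N)\times E^\times$, with elements $(a_1,a_2,e)$. Then $\mc M_Z=[(V/N)/\Gamma]$, where $\Gamma$ acts through $(\alpha,\beta)=(a_1/e,a_2/e)$. The complex $\Phi(\sigma)$ is the pushforward of $\chi_1\otimes\chi_2$ along
\[
[(V/N)/\Gamma]\xrightarrow{\ h\ }[*/\Gamma]\xrightarrow{\ \vartheta\ }[*/J],\qquad\vartheta(a_1,a_2,e)=(e,a_1a_2/e).
\]
Put $M_j=R^jh_*(\chi_1\otimes\chi_2)$ and $\epsilon_j=\chi_1(a_1)\chi_2(a_2)|a_2/e|^j$. By Lemmas~\ref{push} and~\ref{torus}, we have $M_0=\epsilon_0$ and $M_2=\epsilon_2$, the module $M_1$ is an extension of $\epsilon_1$ by itself, and all other $M_j$ vanish.

The map $\vartheta$ is split surjective with kernel $\{(a,a^{-1},1)\}=\mc O_E^\times\times\tau^{\Z}$, where $\tau=(\pi,\pi^{-1},1)$. The factor $\mc O_E^\times$ acts trivially on each $M_j$, as $\eta$ is unramified. It has no higher cohomology, as $q-1\in\Lambda^\times$. So there are exact sequences of $J$-modules
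\[
0\to\coker(\tau-1\mid M_{j-1})\to H^j(\Phi(\sigma))\to\ker(\tau-1\mid M_j)\to0.
\]
We have $\epsilon_j(\tau)=q^j\eta(\pi)$, which proves the vanishing statement.

Suppose now that $\eta=|\cdot|^i$ with $i\in\{0,1,2\}$. For $j\neq i$, the operator $\tau-1$ is invertible on $M_j$, since $q-1$ and $q^2-1$ are units. On $M_i$ it is zero if $i=0$ or $2$. If $i=1$, Lemma~\ref{torus} shows that it is
\[
\xi\mapsto0,\qquad\zeta\mapsto-2(q-1)\xi .
\]
Here $2(q-1)$ is a unit, because $2$ divides the unit $q(q-1)$. In every case the kernel and the cokernel on $M_i$ are both equal to
\[
\epsilon_i=\chi_1(a_1a_2)|e|^{-i}=\chi_1(e_1e_2)|e_1|^{-i}.\qedhere
\]
\end{proof}

\begin{remark}
Up to a unit, $2(q-1)$ is the constant $2(1-q^{-1})$ that \cite[\S4]{Mil} takes from an intertwining integral. Here it is the valuation of $\pi^2$, measured in units of $1/(q-1)$.
\end{remark}

\end{document}
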